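# Onset of Order and Chaos in Neural Networks with Sparse Directed Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Although neural networks on sparse directed graphs obey an exact path-probability equation, their active phases have so far been obtained only numerically. Here we solve this equation near the onset of activity, rigorously and at finite mean degree. At long times it reduces to two amplitude equations with explicit coefficients. These give the order parameters and the exact slope of the boundary between the phases with zero and nonzero mean activity. The slope depends on the third and fourth moments of the couplings, which disproves the proposal that this boundary coincides with the closing of the spectral gap. Under a sixth-moment condition, we also prove that the zero-mean phase has a positive Lyapunov exponent.

***Introduction.***—The neural network of Sompolinsky, Crisanti and Sommers [1] consists of $N$ currents that obey

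$$\dot x_i=-x_i+\sum_{j=1}^N A_{ij}\,\phi(x_j),\qquad \phi=\tanh. \tag{1}$$

For dense Gaussian couplings the local field is Gaussian, and dynamical mean-field theory closes on its mean and covariance. The phase diagram [2,3] and the Lyapunov exponents [1,4] follow from this closure.

For sparse directed networks, Metz [5] showed that the limit $N\to\infty$ is described by the law of a path satisfying

$$\dot x=-x+h,\qquad h=\sum_{j=1}^K J_j\,\phi(x_j). \tag{2}$$

Here $K$ is the indegree, the $J_j$ are couplings, and the $x_j$ are copies of $x$, all independent. From numerical solutions he identified a quiescent phase (I), a nonzero fixed point (II), and chaos with zero (III) or nonzero (IV) mean. He gave numerical evidence that the mean disappears where the spectral gap of the interaction matrix [6] closes, while noting a small deviation in the dense limit.

Metz and Pérez Castillo have since extended the finite-time equation to reciprocal edges [7]. Müller and Metz studied its fixed points for epidemics, and found numerically a threshold that the leading eigenvalue does not control [8]. The field in Eq. (2) is not Gaussian and its moments do not close. To our knowledge, neither the boundary between the active phases nor the presence of chaos has been established analytically at finite degree.

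In this Letter we obtain both near the onset of activity. Our expansion is a dynamical counterpart of the one Viana and Bray made for dilute spin glasses [9]. We do not assume a stationary state or small initial data. Complete proofs are in the Supplemental Material.

***Sparse directed networks.***—Let $c=\langle K\rangle$, and let the coupling law $p_J$ have mean $\mu_J$ and variance $\sigma_J^2$. Define

$$a_n=c\langle J^n\rangle,\qquad \kappa_n=c^{-n}\langle K(K-1)\cdots(K-n+1)\rangle .$$

The gap closes on the line $c=1+\sigma_J^2/\mu_J^2$, that is, $a_2=a_1^2$. The gapless side is $a_2>a_1^2$ [5,6].

The initial values are independent, with a fixed law that is bounded, nonnegative and not concentrated at zero. This includes $x_i(0)=\text{const}>0$. We use two hypotheses.

- **(H1)** $p_J(J)\ge p_J(-J)$ for $J>0$, as measures. Every Gaussian with $\mu_J\ge0$ qualifies.
- **(H2)** For fixed $p>4$ and $L$, we have $\langle K^p\rangle\le L$ and $c\langle|J|^p\rangle\le1-1/L$.

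The observables are $m(t)=\langle x(t)\rangle$, $q(t,s)=\langle x(t)x(s)\rangle$ and $q(t)=q(t,t)$. Let $u(t)$ be the linear response of $x(t)$ to independent, unbiased $\pm1$ perturbations of all initial values. As in Ref. [1], the Lyapunov exponent is the mean-square growth rate,

$$\lambda=\liminf_{t\to\infty}\frac1{2t}\ln\langle u^2(t)\rangle .$$

***Solution near the onset of activity.***—Put $\epsilon_1=a_1-1$, $\epsilon_2=a_2-1$ and $\epsilon=\max(\epsilon_1,0)+|\epsilon_2|$. Error terms refer to $\epsilon\downarrow0$ and are uniform over the ensembles obeying (H1) and (H2). The network enters through

$$B_3=\frac{\kappa_2}{1-a_3},\qquad B_4=\frac{\kappa_2}{1-a_4},\qquad B_6=\frac{3\kappa_2a_4B_4+\kappa_3}{1-a_6}.$$

Similar denominators appear in eigenvector moments, where their vanishing signals localization [10].

**Theorem 1.** *Assume (H1) and (H2). At all sufficiently late times, $m$ and $q$ are $O(\epsilon)$, and*

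$$\dot m=[\epsilon_1-B_3q+o(\epsilon)]\,m,\qquad \dot q=(\epsilon_2-2B_4q)\,q+\kappa_2m^2+o(\epsilon^2). \tag{3}$$

*If $\epsilon_1<0$, the first equation is replaced by $0\le m(t)\le m(0)e^{\epsilon_1t}$.*

The main difficulty is that the exact equation for $q$ contains $\langle\dot x^2\rangle$, which could be as large as the terms retained. We exclude this by showing that $q(t,s)\ge0$, a property incompatible with sustained oscillations.

***Phase diagram of neural networks.***—Equation (3) describes a competition between $q_1=\epsilon_1/B_3$ and $q_2=\epsilon_2/(2B_4)$.

**Theorem 2.** *Assume (H1).*

*(I) If $a_1<1$, $a_2<1$ and $\kappa_2<\infty$, then $q(t)\to0$ exponentially.*

*Assume also (H2), fix $\eta>0$, and let $\epsilon>0$ be small enough.*

*(II) If $q_1\ge\max(q_2,0)+\eta\epsilon$, then $x(t)$ converges exponentially in mean square to a fixed point, $\lambda<0$, and*

$$q(\infty)=q_1+o(\epsilon),\qquad m^2(\infty)=\frac{2q_1(q_1-q_2)}{1-a_4}+o(\epsilon^2).$$

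*(III) If $q_2\ge\max(q_1,0)+\eta\epsilon$, then $m(t)\to0$ exponentially and $q(t)=q_2+o(\epsilon)$ at late times. Moreover $q(t,s)\to0$ as $t\to\infty$ for every $s$. Hence $x(t)$ has no mean-square limit along any sequence of times tending to infinity.*

**Theorem 3.** *In case (III), if (H2) holds with $p>6$, then*

$$\lambda\ \ge\ \Big[\frac5{12}-o(1)\Big]\,B_6\,\frac{1+a_4}{1-a_4}\;q_2^2\ >0. \tag{4}$$

By Theorem 2, the boundary of the phase with nonzero mean leaves the multicritical point $a_1=a_2=1$ along

$$\boxed{\ \epsilon_2=2S\,\epsilon_1,\qquad S=\frac{1-c\langle J^3\rangle}{1-c\langle J^4\rangle}\ } \tag{5}$$

Phase IV can only occupy a cusp of zero opening angle around this line. At given $c$, the slope does not depend on the degree distribution. The gap line corresponds to $S=1$, and Table I shows that the true boundary can lie on either side of it.

| Couplings at $a_1=a_2=1$ | $a_3$ | $a_4$ | $S$ |
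|---|---|---|---|
| $J=\pm c^{-1/2}$, biased | $1/c$ | $1/c$ | $1$ |
| Gaussian, $c>1+\sqrt3$ | $3/c-2/c^2$ | $3/c-2/c^3$ | $1+2/(c^2-2c-2)$ |
| $J=\frac12,\frac14,-\frac14$ with weights $\frac15,\frac25,\frac25$; $c=10$ | $1/4$ | $5/32$ | $8/9$ |

*Table I. The slope factor in Eq. (5).*

Consider the main example of Ref. [5], with Poisson indegrees and Gaussian couplings of mean $\mu_J=1/3$. The multicritical point is $(c,\sigma_J^2)=(3,2/9)$. There $a_4=25/27$, so (H2) holds nearby with $p$ slightly above 4, and $S=3$. In the $(c,\sigma_J^2)$ plane the gap line has slope $1/9$, while the phase boundary has slope $5/9$. Every ray between them begins with a stable fixed point of nonzero mean, although it lies on the gapless side.

For Gaussian couplings and Poisson indegrees, Theorem 3 applies along the whole I–III boundary whenever $c>\sqrt{15}$. Its proof shows that a finite fraction of the neurons takes part in the exponential growth. Letting $c\to\infty$ in the coefficients, with $a_2=g^2$, turns Eq. (4) into $\lambda\gtrsim\frac5{12}(g-1)^2$. The known dense value is $\frac12(g-1)^2$ [1].

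The bound $0\le m(t)\le m(0)e^{(a_1-1)t}$ holds at any coupling strength. Persistent oscillations of $m$ about zero, reported in Ref. [5] at $a_1=5/6$, are therefore absent from Eq. (2) itself.

***Conclusions.***—We have derived the long-time behavior of Eq. (2) around its multicritical point and along its transition to chaos. The spectral gap does not determine where the mean activity vanishes.

The results take $N\to\infty$ before $t\to\infty$, and we give no numerical value for the admissible $\epsilon$. We have not decided whether phase IV exists inside the cusp, and the regime $a_4\ge1$ remains open. When $a_4<1\le a_6$, as at the Gaussian point $c=3$, we prove persistent aperiodic activity in phase III but not $\lambda>0$.

---

# Supplemental Material

## I. Introduction

Section II collects exact relations and proves Theorem 2(I). Sections III, IV and V prove Theorem 1, the rest of Theorem 2, and Theorem 3.

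We write $\|Z\|_r=\langle|Z|^r\rangle^{1/r}$ and $\phi=\phi(x)$, and set

$$y=\dot x,\qquad v=\langle y^2\rangle,\qquad w=\langle\dot y^2\rangle,\qquad Gf(t)=\int_0^te^{-(t-s)}f(s)\,ds .$$

The constants $C$, $\gamma_0>0$ and $\rho<1$ depend only on $p$, $L$, $\eta$ and the initial law. "Late" means after a time that may depend on the ensemble. Derivatives of norms are upper right derivatives.

Moments are log-convex in their order. For small $\epsilon$, (H2) therefore keeps $c\langle|J|^r\rangle$ uniformly below 1 for each $r\in(2,p]$. We may thus take $p\le5$ in Secs. III and IV, and $6<p\le7$ in Sec. V. Since $ca_4\ge a_2^2$ and $\kappa_2\ge1-1/c$, the coefficients $B_n$ that we use are bounded above and away from zero.

Taylor remainders are estimated by Hölder's inequality, after lowering their exponent to fit the $p$ available moments. For example, when $4<p\le5$,

$$|x^2-\phi^2-\tfrac23x^4|\le C|x|^p,\qquad |\phi'^2-1+2x^2|\le C|x|^{p-2}.$$

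## II. Exact relations on the tree

Picard iteration in $L^1$ gives the unique solution of Eq. (2) as the root trajectory of a Galton–Watson tree with offspring $K$. We have $|x|\le x(0)+\sum_j|J_j|$. Under (H2), $\|x\|_p$ and $\|y\|_p$ are therefore uniformly bounded.

### A. Cluster representation

We combine a gauge transformation [11] with the cluster construction for broadcasting on trees [12]. Call a positive coupling $J$ *open* with probability $1-p_J(-J)/p_J(J)$, and call all other couplings *closed*. Given its modulus, a closed coupling has a fair sign. Let $I=|J|\mathbf 1_{\rm open}$. Then $c\langle I\rangle=a_1$. Under (H2) and for small $\epsilon$, Hölder's inequality gives

$$c\langle I^2\rangle\le a_1^{2/3}a_4^{1/3}\le\rho. \tag{S1}$$

Let $\xi_i$ be the product of the coupling signs between node $i$ and the root. The variables $\xi_ix_i$ solve the system with couplings $|J|$ and initial values $\xi_ix_i(0)$. The flow of that system is odd and preserves order.

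Condition on the *environment*, meaning the tree, the moduli, the open and closed marks, and the $x_i(0)$. Then $\xi$ is constant on open clusters. It equals $+1$ on the root cluster and takes independent fair values on the others. Thus $x(t)=F_t(\xi)$, where $F_t$ is odd and increasing in the cluster signs.

The product $F_tF_s$ is even, so its average is unchanged if the root sign is also randomized. Harris' inequality [13] states that increasing functions of independent variables have nonnegative covariance. Hence

$$q(t,s)\ge0. \tag{S2}$$

Let $\tilde x$ be the value of $F$ when the root sign is $-1$. The path $\tilde x$ has the law of $-x$. The difference $D=x-\tilde x\ge0$ obeys

$$\dot D=-D+\sum_jI_j\psi_jD_j,\qquad D(0)=2x(0),\qquad\langle D\rangle=2m, \tag{S3}$$

where $\psi$ is the secant slope of $\phi$ between $\tilde x$ and $x$. It satisfies $0\le1-\psi\le x^2+\tilde x^2$. For any odd functional $f$,

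$$\langle f[x]\rangle=\tfrac12\langle f[x]-f[\tilde x]\rangle. \tag{S4}$$

### B. Moments

For variables $Z^{(l)}$ attached to the subtrees, grouping equal indices gives

$$\Big\langle\prod_l\sum_jJ_j^{d_l}Z_j^{(l)}\Big\rangle=\sum_\pi\kappa_{|\pi|}\prod_{b\in\pi}a_{d(b)}\Big\langle\prod_{l\in b}Z^{(l)}\Big\rangle. \tag{S5}$$

Here $\pi$ runs over set partitions and $d(b)=\sum_{l\in b}d_l$.

Let $\chi(x)=x-\phi(x)$. Using $\langle h^2\rangle=q+\dot q+v$, we obtain

$$\dot m=\epsilon_1m-a_1\langle\chi\rangle,\qquad \dot q=\epsilon_2q-a_2\langle x^2-\phi^2\rangle+\kappa_2a_1^2\langle\phi\rangle^2-v. \tag{S6}$$

Both $z=y$ and $z=u$ solve $\dot z=-z+\sum_jJ_j\phi'(x_j)z_j$. In the same way,

$$\frac d{dt}\langle z^2\rangle=a_2\langle\phi'^2z^2\rangle+\kappa_2a_1^2\langle\phi'z\rangle^2-\langle z^2\rangle-\langle\dot z^2\rangle. \tag{S7}$$

The functions $\phi$ and $\chi$ are odd and increasing, so (S4) gives $0\le\langle\phi\rangle\le m$. Therefore $\dot m\le\epsilon_1m$ and $\dot q\le\epsilon_2q+\kappa_2a_1^2m^2$. This proves Theorem 2(I) and the global bound on $m$.

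The next estimate is of the kind used for multiplicative cascades [14].

**Lemma.** *Let $2\le r\le p$. Let $(Y_j)$ and $(Z_j)$ be i.i.d. sequences, independent of each other and of $K$, with $c\langle|Y|^r\rangle$ uniformly below 1. Then*

$$\Big\|\sum_{j\le K}Y_jZ_j\Big\|_r\le\rho\|Z\|_r+C\|Z\|_1 .$$

*Proof.* Put $X_j=|Y_jZ_j|$. For any $\theta>0$,

$$\Big(\sum_jX_j\Big)^r\le(1+\theta)\sum_jX_j^r+C_\theta\sum_jX_j\Big(\sum_{i\ne j}X_i\Big)^{r-1}.$$

For small $\theta$ the average is at most $\rho^r\|Z\|_r^r+C\|Z\|_1\|Z\|_r^{r-1}$. Now use $(a+b)^r\ge a^r+ra^{r-1}b$. ∎

Consequently, for $z=x,y,u,D$ and $r=4,p$,

$$\frac d{dt}\|z\|_r\le-\gamma_0\|z\|_r+C\|z\|_1. \tag{S8}$$

## III. The amplitude equations

If $\epsilon_1<0$, then $m$, $\dot m$ and $\|D\|_p$ tend to zero. All terms containing them are then negligible at late times. The statements about $m$ and $D$ in this section concern $\epsilon_1\ge0$.

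### A. A priori bounds

*The activity becomes small.* The derivative $\chi'=\phi^2$ is even and increases with $|x|$. By (S4) and Jensen's inequality, $\langle\chi\rangle\ge\langle\chi(D/2)\rangle\ge\chi(m)$. Thus $\limsup m^2\le C\epsilon$.

The function $x^2-\phi^2$ is convex in $x^2$, so $\langle x^2-\phi^2\rangle\ge q^2/C$. Equation (S6) then gives $\limsup q\le C\sqrt\epsilon$. Set

$$\delta=\epsilon+\limsup_{t\to\infty}q(t)=o(1).$$

By (S8), $\|x\|_p=O(\sqrt\delta)$ at late times.

*The mean controls $D$.* Let $\Lambda=\|D\|_4/\langle D\rangle$. Equation (S3) gives $\frac d{dt}\langle D\rangle\ge-C\delta\|D\|_4$, and hence

$$\dot\Lambda\le-\gamma_0\Lambda+C+C\delta\Lambda^2 .$$

For a large constant $\Lambda_0\ge\|x(0)\|_4/m(0)$, the set $\Lambda\le\Lambda_0$ is forward invariant at late times.

To see that it is reached, restart the linear equation (S3) at a late time $t_0$, with the same $\psi$ and with data $e^{-t_0}D(0)\le D(t_0)$. This solution starts in the invariant set, so its mean decays at rate at most $C\delta$. It is also a lower bound for $D$. If $\Lambda$ stayed above $\Lambda_0$, (S8) would make $D$ decay at rate $\gamma_0/2$, a contradiction. Therefore

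$$\|D\|_4\le Cm,\qquad|\dot m|\le C\delta m,\qquad\langle\phi\rangle=m\,[1+O(\delta)]. \tag{S9}$$

*The motion is slow.* We have $\langle\phi'z\rangle^2\le2\langle z\rangle^2+C\delta^2\langle z^2\rangle$ and $\dot m^2\le C\delta^3$. With $\omega^2=C\delta$, Eq. (S7) gives $\dot v\le\omega^2v-w+C\delta^3$. For every $\omega$,

$$\|\dot y+\omega^2x\|_2^2=w+\omega^2(\ddot q-2v)+\omega^4q\ \ge0. \tag{S10}$$

It follows that

$$\frac d{dt}(v-\omega^2\dot q)\le-\omega^2v+C\delta^3 .$$

Since $|\omega^2\dot q|\le v/2+2\omega^4q$, we get $v=O(\delta^2)$ at late times.

Now (S6) gives $\dot q\ge\kappa_2m^2/2-C\delta^2$. Integrate over a window of length $1/\delta$, on which $m$ changes by a bounded factor. Together with (S8), this yields

$$m=O(\delta),\qquad\|y\|_p=O(\delta). \tag{S11}$$

Finally, $\ddot D=-\dot D+\sum_jI_jZ_j$ with $Z=\phi'(x)\dot D+[\phi'(x)-\phi'(\tilde x)]\dot{\tilde x}$. The sum has second moment $c\langle I^2\rangle\langle Z^2\rangle+\kappa_2a_1^2\langle Z\rangle^2$, and

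$$|\langle Z\rangle|\le2|\dot m|+C\delta\|\dot D\|_2+\|y\|_4\|D\|_4 .$$

By (S1),

$$\frac d{dt}\|\dot D\|_2\le-\gamma_0\|\dot D\|_2+C|\dot m|+Cm\|y\|_4. \tag{S12}$$

Because $m$ varies slowly, $\|\dot D\|_2=O(\delta m)$ at late times.

### B. Closure of the moments

By (S11), replacing $h$ or $\phi$ by $x$ in a fourth moment costs $o(\delta^2)$. Partitions in (S5) that contain a singleton contribute $O(\delta^{5/2})$. Thus $\langle x^4\rangle=a_4\langle x^4\rangle+3\kappa_2q^2+o(\delta^2)$.

For the third moment, (S4) bounds the same replacements by $C(\delta^{3/2}\|D\|_4+\delta\|\dot D\|_2)=o(\delta)m$. Thus $\langle x^3\rangle=a_3\langle x^3\rangle+3\kappa_2mq+o(\delta)m$. Likewise $\langle\chi\rangle=\langle x^3\rangle/3+o(\delta)m$.

Substitution in (S6) gives

$$\dot m=[\epsilon_1-B_3q+o(\delta)]m,\qquad\dot q=(\epsilon_2-2B_4q)q+\kappa_2m^2-v+o(\delta^2). \tag{S13}$$

Next apply (S5) to $\langle h^2(z+\dot z)^2\rangle$, for $z=y$ or $u$. Drop the nonnegative pairing $2\kappa_2a_2^2\langle\phi\phi'z\rangle^2$. The partitions with a singleton are bounded by $C\langle z\rangle^2+o(\delta)\|z\|_p^2$. Since $\|\dot z\|_p\le C\|z\|_p$, we find

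$$(1-a_4)\langle x^2z^2\rangle\ge\kappa_2q\langle z^2\rangle-C\langle z\rangle^2-C\delta\|z\|_p\|\dot z\|_4-o(\delta)\|z\|_p^2 .$$

Interpolation gives $\|\dot z\|_4\le C\|\dot z\|_2^\theta\|z\|_p^{1-\theta}$ for some $\theta\in(0,1)$. By Young's inequality, the term containing $\dot z$ is at most an arbitrarily small fixed multiple of $\langle\dot z^2\rangle$, plus $O(\delta^{2/(2-\theta)})\|z\|_p^2$. Equation (S7) becomes

$$\frac d{dt}\langle z^2\rangle\le(\epsilon_2-2B_4q)\langle z^2\rangle-\tfrac34\langle\dot z^2\rangle+C\langle z\rangle^2+o(\delta)\|z\|_p^2. \tag{S14}$$

### C. Positivity removes the term $v$

Take any sequence of ensembles with $\epsilon\to0$, and times $t_*$ such that the estimates above hold for $t\ge t_*-\delta^{-2}$. Define

$$T=\delta(t-t_*),\qquad(M,Q,\mathcal V,\mathcal W)=(m/\delta,\ q/\delta,\ v/\delta^2,\ w/\delta^3).$$

The functions $M$ and $Q$ are bounded and Lipschitz. The function $\mathcal V$ is bounded. By (S14), $\mathcal V'\le C$ and $\mathcal W$ is locally bounded in $L^1$.

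Along a subsequence the coefficients converge, $M$ and $Q$ converge locally uniformly, $\mathcal V$ converges in $L^1_{\rm loc}$, and $\mathcal W$ converges to a measure. Let $e_1=\lim\max(\epsilon_1,0)/\delta$, $e_2=\lim\epsilon_2/\delta$ and $g=e_2-2B_4Q$. On the whole real line,

$$M'=(e_1-B_3Q)M,\qquad Q'=gQ+\kappa_2M^2-\mathcal V,\qquad\mathcal V'\le g\mathcal V-\tfrac34\mathcal W. \tag{S15}$$

Integration by parts gives

$$x(t)+x(t+\pi/\omega)=\frac1\omega\int_0^{\pi/\omega}\sin(\omega s)\,(\dot y+\omega^2x)(t+s)\,ds .$$

Square and average. By (S2) and the Cauchy–Schwarz inequality,

$$q(t)+q(t+\pi/\omega)\le\frac4{\omega^4}\int_0^{\pi/\omega}\frac\omega2\sin(\omega s)\,\|\dot y+\omega^2x\|_2^2(t+s)\,ds .$$

Choose $\omega^2=r\delta$ with $r>0$ fixed, and insert (S10). The window shrinks to a point on the scale $T$. The term $\omega^2\ddot q/\delta^3=r\delta Q''$ tends to zero as a distribution. Therefore

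$$\mathcal W\ge2r\mathcal V-\tfrac12r^2Q\qquad\text{for all }r>0. \tag{S16}$$

Equations (S15) and (S16) imply $(\mathcal V-rQ/2)'\le(g-r)(\mathcal V-rQ/2)$. Taking $r>\sup g$ and using boundedness as $T\to-\infty$, we get $\mathcal V\le CQ$. Hence $Q'\ge-CQ$.

If $Q$ vanishes at some time, it vanishes at all earlier times. Then (S15) forces $M\equiv Q\equiv\mathcal V\equiv0$.

Otherwise $Q>0$ everywhere, and optimizing (S16) gives $\mathcal W\ge2\mathcal V^2/Q$. The ratio $R=\mathcal V/Q$ then obeys

$$R'\le-\tfrac32R^2+R^2=-\tfrac12R^2 .$$

The only bounded nonnegative solution on the real line is $R=0$.

In both cases $\mathcal V=0$. The bound $\mathcal V'\le C$ turns convergence in $L^1_{\rm loc}$ into pointwise convergence. Using (S8), we conclude that at late times

$$v=o(\delta^2),\qquad\|y\|_p=o(\delta). \tag{S17}$$

### D. The reduced flow

Let $Q_1=e_1/B_3$ and $Q_2=e_2/(2B_4)$. If $Q_1\ge Q_2$, define $M_*\ge0$ by $\kappa_2M_*^2=2B_4Q_1(Q_1-Q_2)$. With $\mathcal V=0$, the system (S15) has the Lyapunov function

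$$H=\frac{\kappa_2}{2B_3}(M^2-2M_*^2\ln M)+\frac12(Q-Q_1)^2,$$

$$H'=-2B_4(Q-Q_1)^2(Q+Q_1-Q_2). \tag{S18}$$

The logarithm is omitted when $M_*=0$.

Suppose that $\epsilon/\delta\to0$ along some sequence. Then $Q_1=Q_2=0$, and we can choose $t_*$ so that $Q(0)=1$. By LaSalle's principle the origin is globally asymptotically stable in the quadrant $M,Q\ge0$. A solution bounded on the whole line must then vanish, a contradiction.

Hence $\delta=O(\epsilon)$, and (S13) and (S17) prove Theorem 1. ∎

## IV. The phase diagram

### A. Activity cannot die out when $a_2>1$

We claim that

$$\bar q:=\limsup_{t\to\infty}q(t)\ge\epsilon_2/C. \tag{S19}$$

Consider a node $i$ at depth $n$ whose edge to its parent is closed. Let $\Delta_i(t)\ge0$ be the change of $x(t)$ when the sign $\xi_i$ of its cluster goes from $-1$ to $+1$. Let $\pi_i$ be the product of the moduli $|J_1|,\dots,|J_n|$ along its path. Then

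$$\Delta_i=\pi_i\,G\psi_1G\psi_2\cdots G\psi_nD_i,\qquad D_i(t)\ge2x_i(0)e^{-t},$$

where the $\psi_k$ are secant slopes at the nodes of the path.

The signs are orthonormal given the environment. Summing over all such nodes and using Cauchy–Schwarz,

$$\Big\langle\sum_i\pi_i\Delta_i(t)\Big\rangle=2\Big\langle x(t)\sum_i\pi_i\xi_i\Big\rangle\le2\sqrt{q(t)}\;a_2^{n/2}. \tag{S20}$$

For a lower bound, select the path with weight $\pi_i^2x_i(0)$, as in the size-biasing method [15]. The total weight is $a_2^{n-1}(a_2-c\langle I^2\rangle)m(0)$, which is at least $a_2^n/C$ by (S1).

Under the normalized law, the degrees on the path are size-biased and the side subtrees keep their law. The path couplings are independent. Their second moment is $a_4/a_2\le\rho^2$, except for the last one, whose second moment is bounded.

For either value of $\xi_i$, the modulus of the trajectory at the $k$th node is at most $\zeta_k$, where $\zeta_{n+1}=0$, $\zeta_k(0)=C$, and

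$$\dot\zeta_k=-\zeta_k+|J_{k+1}|\zeta_{k+1}+\sum_{j\ \rm side}|J_j|\,(|X_j^+|+|X_j^-|).$$

Here $X_j^\pm$ are the trajectories of subtree $j$ for the two values of its top sign. Each has second moment $q$. The variable $\zeta_{k+1}$ is independent of $J_{k+1}$, so

$$\|\zeta_k(t)\|_2\le C\sum_{l\ge0}\rho^lG^l\big[e^{-t}+G\sqrt q\,\big].$$

The right side does not depend on $k$ or $n$, and its upper limit is at most $C\sqrt{\bar q}$.

Now $\psi_k\ge\phi'(\zeta_k)\ge e^{-\zeta_k^2}$. Acting on $e^{-t}$, the $n$ filters give $t^ne^{-t}/n!$ times an average over $n$ ordered uniform times in $[0,t]$. Take $t=n$ and apply Jensen's inequality. As $n\to\infty$, the left side of (S20) is at least

$$C^{-1}n^{-1/2}\,a_2^n\,e^{-Cn\bar q-o(n)} .$$

Thus $\frac12\ln a_2\le C\bar q$, which proves (S19).

### B. Phase III

Equation (3) gives $\dot q\ge2B_4(q_2-q)q-o(\epsilon^2)$. By (S19), $q$ eventually exceeds $q_2-o(\epsilon)$ and stays above it. Since $q_2-q_1\ge\eta\epsilon$, the mean then decays exponentially. It follows that $q=q_2+o(\epsilon)$ and $\|D\|_p\to0$.

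Randomize the root sign. The conditional mean of $F_t$, given the environment and the signs up to depth $n$, is odd in these finitely many signs. Flipping them one at a time bounds its $L^1$ norm by

$$\sum_{k\le n}\big(c\langle|J|\rangle\big)^kG^km(t),$$

which tends to zero. The conditional mean is bounded in $L^p$, so it also tends to zero in $L^2$. Since $F_s$ is the $L^2$ limit of its own conditional means as $n\to\infty$, we get $q(t,s)\to0$. This proves Theorem 2(III).

### C. Phase II

*Convergence of the amplitudes.* Suppose that $m/\epsilon$ stayed below a sufficiently small constant. By Eq. (3), eventually $q\le q_1-\eta\epsilon/2$. Then $m$, which is positive, would grow exponentially. Hence $m\ge\epsilon/C$ at arbitrarily late times.

By (S18), the point $(M_*,Q_1)$ is asymptotically stable and attracts compact subsets of $\{M>0,\ Q\ge0\}$ uniformly. The true trajectory follows the reduced flow within $o(1)$ on each bounded interval of $T$. Iterating over such intervals gives, at all late times,

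$$q=q_1+o(\epsilon),\qquad m=m_*+o(\epsilon),\qquad\kappa_2m_*^2=2B_4q_1(q_1-q_2).$$

*Convergence of the trajectories.* We need errors proportional to the remaining motion. Define

$$\Theta=|\dot m|+\|\dot D\|_2+\sqrt\epsilon\,\|y\|_p,\qquad\nu_k=\langle x^ky\rangle .$$

Then $|\dot q|\le C\Theta$ and $|\nu_3|\le C\epsilon\Theta$. By (S4), also $|\nu_2|\le C\epsilon\Theta$.

The even functions $f=\phi^2-x^2$ and $f=\phi^2\phi'-x^2$ satisfy $|f|\le C|x|^{p/2}$ and $|f'|\le Cx^2$. For them, (S4) gives

$$|\langle f(x)y\rangle|\le C\epsilon^{p/4}\|\dot D\|_2+C\epsilon\|D\|_4\|y\|_4=o(\epsilon)\Theta .$$

For $k=2,3$ we have $\dot\nu_k=\langle h^k\dot h\rangle-\nu_k+O(\sqrt\epsilon\,\|y\|_p^2)$. By (S17), the last term is $o(\epsilon)\Theta$. Apply (S5) to these equations and differentiate (S6). Up to errors $o(\epsilon)\Theta$,

$$\begin{aligned}
\ddot m&=\epsilon_1\dot m-\nu_2, & \dot\nu_2&=-(1-a_3)\nu_2+\kappa_2(q\dot m+m\dot q),\\
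\ddot q+\dot v&=\epsilon_2\dot q+2\kappa_2m\dot m-\tfrac83\nu_3, & \dot\nu_3&=-(1-a_4)\nu_3+\tfrac32\kappa_2q\dot q .
\end{aligned}$$

The vector

$$X=\Big(\dot m-\frac{\nu_2}{1-a_3},\ \ \dot q+v-\frac{8\nu_3}{3(1-a_4)}\Big)$$

differs from $(\dot m,\dot q)$ by $o(1)\Theta$. It satisfies

$$\dot X=\begin{pmatrix}0&-B_3m_*\\2\kappa_2m_*&\epsilon_2-4B_4q_1\end{pmatrix}X+o(\epsilon)\Theta. \tag{S21}$$

After division by $\epsilon$, this matrix is bounded, with uniformly negative trace and uniformly positive determinant.

For a late time $t_0$, let $[f]=\sup_{t_0\le t\le t_1}e^{\epsilon^2t}|f(t)|$. The following bounds hold up to additive constants independent of $t_1$.

- Equation (S21) gives $[\dot m]\le o(1)[\Theta]$.
- Equation (S12) then gives $[\|\dot D\|_2]\le o(1)[\Theta]$.
- Since $\epsilon_2-2B_4q\le-\epsilon/C$, Eqs. (S14) and (S8) give $\sqrt\epsilon\,[\|y\|_p]\le C[\dot m]+o(1)[\Theta]$.

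Adding them, $[\Theta]\le o(1)[\Theta]+\text{const}$. Hence $\|\dot x\|_p$ decays exponentially, and $x(t)$ converges to a fixed point.

Because $\langle u\rangle=0$, Eqs. (S14) and (S8) bound $[\|u\|_p]$ in the same way. Thus $\lambda<0$, and Theorem 2 is proved. ∎

## V. The Lyapunov exponent

We are now in case (III) with $6<p\le7$. Subscripts $r,r',t,s$ denote times, and $q_{ts}=q(t,s)$. At late times,

$$q=q_2+o(\epsilon),\qquad\dot q=o(\epsilon^2),\qquad\|x\|_p=O(\sqrt\epsilon),\qquad\|y\|_p=o(\epsilon).$$

By (S4), odd moments of $\phi$ tend to zero, so we discard the partitions in (S5) that contain one. Put

$$\alpha=\frac{a_4}{1-a_4},\qquad\beta=\tfrac23(1+2\alpha)B_6,\qquad\Omega=\beta q_2^2,\qquad R=\frac vq,$$

$$g_t=\epsilon_2-2a_2B_4q_t+(5+12\alpha)B_6q_2^2=o(\epsilon).$$

We must show that $2\lambda\ge[\frac54-o(1)]\Omega$. We do so by comparing the growth rates of $x$ and $u$ at order $\epsilon^2$.

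### A. The activity at second order

As in Sec. III B, Eq. (S5) gives

$$\langle x_r^2x_{r'}^2\rangle=B_4(q_2^2+2q_{rr'}^2)+o(\epsilon^2),\qquad\langle x^6\rangle=15B_6q_2^3+o(\epsilon^3).$$

We also have

$$(1+\partial_t)\langle x^4\rangle=\langle h^4\rangle+o(\epsilon^3),\qquad\langle\phi^4\rangle=\langle x^4\rangle-\tfrac43\langle x^6\rangle+o(\epsilon^3),$$

and $a_2\langle\phi^2\rangle=q+o(\epsilon^2)$ by (S6). Therefore

$$(1-a_4+\partial_t)\langle x^4\rangle=3\kappa_2q^2-20a_4B_6q_2^3+o(\epsilon^3).$$

Since $\dot q=o(\epsilon^2)$, at late times $\langle x^4\rangle=3B_4q^2-20\alpha B_6q_2^3+o(\epsilon^3)$. Insert this in (S6), using $\phi^2=x^2-\frac23x^4+\frac{17}{45}x^6+O(|x|^p)$. The result is

$$\dot q/q=g_t+\Omega-R+o(\epsilon^2). \tag{S22}$$

### B. A positive kernel for the perturbation

Let $\Gamma_0(t,s)$ be the average of $u_tu_s$ over the perturbation signs alone. It obeys

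$$\Gamma_0=e^{-t-s}+\sum_jJ_j^2\,(G\otimes G)\big[\phi'_t\phi'_s\Gamma_0\big]_j .$$

Every term of its iterative expansion is nonnegative.

Move the origin of time to a late instant $t_0$. Let $\Gamma$ solve the same equation on $t,s\ge0$, with $G\otimes G$ replaced by

$$\mathcal Gf(t,s)=\int_0^\ell\!\!\int_0^\ell e^{-a-b}f(t-a,s-b)\,da\,db,\qquad\ell=\epsilon^{-1/2},$$

where $f=0$ outside the quadrant. This only discards terms, so $\Gamma_0\ge e^{-2t_0}\Gamma$. Define $U=\langle\Gamma\rangle$ and $\check U=a_2\langle\phi'_t\phi'_s\Gamma\rangle\ge0$. Then

$$U=e^{-t-s}+\mathcal G\check U. \tag{S23}$$

Let $\Lambda$ be the supremum of $\|\Gamma\|_{p/2}/U$ on $[0,T]^2$. Hölder's inequality gives $|\check U-U|\le C\epsilon\Lambda U$. The Lemma, with $Y=J^2$ and $r=p/2$, then gives

$$\Lambda\le1+\frac{\rho\Lambda+C}{1-C\epsilon\Lambda}$$

as long as the denominator is positive. Since $\Lambda$ is continuous in $T$ and starts at 1, it stays bounded. Thus

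$$\|\Gamma\|_{p/2}\le CU,\qquad\mathcal GU\le(1+C\epsilon)U. \tag{S24}$$

Fix $\gamma>0$ with $\max(a_4,a_6)<(1-\gamma)^3$. We measure errors against

$$\hat U=U+\epsilon^{-3}e^{-\gamma(t+s)} .$$

The source satisfies $e^{-t-s}\le\epsilon^3\hat U$. Also $\mathcal GU=U+O(\epsilon)\hat U$ and $\mathcal G\hat U\le(1-\gamma)^{-2}\hat U$. Hence $a_4\mathcal G$ and $a_6\mathcal G$ are contractions in the norm $\sup|f|/\hat U$.

### C. Closure for the kernel

For late times $r,r'$, Eq. (S5) gives

$$\langle x_rx_{r'}\Gamma\rangle=a_4\mathcal G\langle x_rx_{r'}\Gamma\rangle+\kappa_2q_{rr'}U+o(\epsilon)\hat U .$$

By contraction,

$$\langle x_rx_{r'}\Gamma\rangle=B_4q_{rr'}U+o(\epsilon)\hat U .$$

Now take four factors of $x$ and write $E=(q_2^2+2q_{rr'}^2)U$. The two-block partitions give $\kappa_2a_4B_4E$ when $\Gamma$ stands alone, and $2\kappa_2a_4B_4E$ when it is joined to two factors. The three-block partitions give $\kappa_3E$. Inverting $1-a_6\mathcal G$ yields

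$$\langle x_r^2x_{r'}^2\Gamma\rangle=B_6(q_2^2+2q_{rr'}^2)U+o(\epsilon^2)\hat U. \tag{S25}$$

The first closure and $\epsilon_2=2B_4q_2$ imply $\check U=U+o(\epsilon)\hat U$. By (S23), this improves our estimate to $\mathcal GU=U+o(\epsilon)\hat U$.

We next refine $f_r=\langle x_r^2\Gamma\rangle$. We use $(1+\partial_r)x_r^2=h_r^2-y_r^2$ and

$$\phi_r^2\phi'_t\phi'_s=x_r^2\big(1-\tfrac23x_r^2-x_t^2-x_s^2\big)+O(\max|x|^{p-2}).$$

With $P_r=4q_2^2+2q_{rt}^2+2q_{rs}^2$, Eqs. (S5) and (S25) give

$$(1+\partial_r)f_r=a_4\mathcal G[f_r-B_6P_rU]+\kappa_2q_rU+o(\epsilon^2)\hat U .$$

All first derivatives of $P_r$ are $o(\epsilon^{5/2})$, so $P_r$ changes by $o(\epsilon^2)$ over the range of $\mathcal G$. The function $(B_4q_r-\alpha B_6P_r)U$ therefore satisfies the same equation to the same accuracy. The difference contracts at a fixed rate in $r$, and none of our constants depends on $t_0$. Taking $t_0$ late enough, we obtain for $r\ge0$

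$$f_r=(B_4q_r-\alpha B_6P_r)U+o(\epsilon^2)\hat U .$$

Finally, expand

$$\phi'_t\phi'_s=1-x_t^2-x_s^2+x_t^2x_s^2+\tfrac23(x_t^4+x_s^4)+O(\max|x|^{p-2}).$$

Collecting terms gives

$$\check U=(1+V)U+o(\epsilon^2)\hat U,\qquad V=\tfrac12(g_t+g_s)+3\beta q_{ts}^2. \tag{S26}$$

In any strip of bounded $|t-s|$, we may replace $\hat U$ by $U$ at large times. Indeed, (S23) gives $U\ge(1-C\epsilon)^n\mathcal G^ne^{-t-s}$. Choose $n$ nearest to $t$ divided by the mean step of the truncated filter. The local central limit theorem then gives $U\ge e^{-C\epsilon t}$ for large $t$ in the strip.

### D. Variational bound

We use a Jensen argument of Donsker–Varadhan type [16]. Write $T=(t+s)/2$ and $\tau=t-s$, and denote by a bar the average over a long interval $T_0\le T\le T_1$.

Since $\ln q$ is bounded at late times, (S22) gives $\bar g=\bar R-\Omega+o(\epsilon^2)$. Moreover,

$$q_{ts}^2\ge q_tq_s-q_t\|x_t-x_s\|_2^2,\qquad\|x_t-x_s\|_2^2\le\tau\int_s^tv .$$

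In a fixed strip and for large $T_1$, it follows that

$$\bar V(\tau)\ge2\Omega+\bar R\,\big[1-3\Omega\tau^2(1+o(1))\big]-o(\epsilon^2). \tag{S27}$$

We choose a test function that makes the unknown $\bar R$ contribute with a nonnegative sign. Given $\theta>0$, take a smooth, compactly supported $\Phi_0\ge0$ with

$$\int\Phi_0^2=1,\qquad\int\tau^2\Phi_0^2<\tfrac13,\qquad\int\Phi_0'^2\le\tfrac34+\theta .$$

Such a function exists, because a Gaussian attains the values $1/3$ and $3/4$. Set $\Phi(\tau)=\Omega^{1/4}\Phi_0(\sqrt\Omega\,\tau)$.

A step $(a,b)$ of $\mathcal G$ sends $(T,\tau)$ to $(T-\sigma,\tau')$, where $\sigma=(a+b)/2$ and $\tau'=\tau-a+b$. Let $\Pi$ denote the average under the probability density

$$\mathcal Z^{-1}\,\Phi(\tau)\Phi(\tau')\,e^{-a-b},\qquad0\le a,b\le\ell .$$

Under $\Pi$, the variables $\tau$ and $\tau'$ have the same law. As $\epsilon\to0$, we have $\Pi[\sigma]\to1$ and $\Omega\,\Pi[\tau^2]\to\int\tau^2\Phi_0^2$. From $\int\Phi(\tau)\Phi(\tau-d)\,d\tau\ge1-\frac12d^2\int\Phi'^2$ we get

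$$\mathcal Z\ge1-(\tfrac34+\theta)\Omega-2e^{-\ell}.$$

Let $\Psi(\tau)=\int_0^\ell\!\int_0^\ell e^{-a-b}\Phi(\tau')\,da\,db$. Apply Jensen's inequality to $U\ge\mathcal G\check U$ conditionally on $\tau$, and then average over $\tau$:

$$\Pi[\ln U(T,\tau)]\ge\Pi[\ln\check U(T-\sigma,\tau')]+\Pi\Big[\ln\frac{\Psi(\tau)}{\Phi(\tau')}\Big].$$

By equality of the marginals and a second use of Jensen's inequality, the last term is at least $-\ln\Pi[\Phi(\tau)/\Psi(\tau)]=\ln\mathcal Z$.

Insert (S26), noting that $V^2=o(\epsilon^2)$, and integrate over $T_0\le T\le T_1$. The terms in $\ln U$ telescope. By (S27), for large $T_1$,

$$\Pi\Big[\int_{T_1-\sigma}^{T_1}\ln U(T,\tau')\,dT\Big]\ge\Big[2-\frac34-\theta-o(1)\Big]\Omega\,T_1 .$$

Hence $\ln U\ge[\frac54-\theta-o(1)]\Omega T_1$ at some point whose distance from $(t,s)=(T_1,T_1)$ is bounded independently of $T_1$.

The function $e^{t+s}\Gamma_0(t,s)$ is nondecreasing in both times, so this growth rate passes to the diagonal $\Gamma_0(t,t)$. Since $\theta$ is arbitrary,

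$$\lambda\ge\big[\tfrac58-o(1)\big]\,\Omega ,$$

which is Eq. (4).

Finally, (S24) and the Paley–Zygmund inequality give $\Gamma\ge U/2$ with probability at least $1/C$. At every large time, the same exponential lower bound therefore holds for $\Gamma_0(t,t)$ on a finite fraction of the neurons. ∎
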